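# Convergence of the coupled-Gaussian bounce trajectory of Bose-Einstein condensates with attractive 1/r interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling exponent of a self-trapped condensate has been computed from periodic imaginary-time orbits of a variational ansatz with $n$ coupled Gaussians. The evidence for convergence was a comparison with lattice calculations for $n\le5$. We prove convergence for the unmodified variational equations. Every orbit with bounded central values and a chemical potential in a fixed negative range solves the exact Gross-Pitaevskii equation up to an error $C\exp(-cn^{1/9})$, uniformly in the period. No assumption is made on the overlap matrix, the spacing of the widths, or the smallest amplitude. The method therefore has no spurious limits, and near a nondegenerate bounce it gives the action at the same rate. The proof determines the sign structure of the variational residual by counting its zeros.

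## I. Introduction

A Bose-Einstein condensate with negative scattering length is protected from collapse by an energy barrier, through which it can tunnel. For $N$ bosons the rate contains the factor $\exp(-NS_{\rm b})$. Here $S_{\rm b}$ is the action of the bounce, a solution of the Gross-Pitaevskii equation (GPE) in imaginary time. Stoof [1] estimated this action with a single Gaussian, and Freire and Arovas [2] computed it on a lattice for a trapped gas. Later work includes many-body simulations with a few modes [3] and a single-Gaussian treatment of self-gravitating condensates near threshold [4].

Marquardt *et al.* [5] studied a condensate held together by an attractive $1/r$ interaction [6]. They wrote the fields as sums of $n$ Gaussians with time-dependent amplitudes and widths [7]. They then solved the equations of the time-dependent variational principle (TDVP) for periodic orbits and let the period grow. For $n\le5$ the action rapidly approached the lattice value, and the decay rate changed by many orders of magnitude compared with $n=1$.

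The existing theory does not show that this convergence continues. Approximation theorems show that good Gaussian expansions exist [8,9], and minimization can be used to find them [10]. A TDVP orbit, however, is only a saddle point of the action on a curved manifold, and it might stall at a spurious solution. The standard error bound for the TDVP involves the curvature of the manifold [11], which is uncontrolled when amplitudes become small or widths approach each other. Recent analyses regularize the equations or work with the residual of each time step [12,13].

The purpose of this paper is to prove convergence of the method of Ref. [5] as it stands. We show that the variational equations themselves force the residual to be small. The reason is that both interactions are attractive, so the potential term is a positive superposition of Gaussians. Our tool is the classical zero counting for Chebyshev systems [14,15]. The closest precedent known to us is the rational approximation of Markov functions, where stationarity also leads to orthogonality relations and error estimates [16]. That problem has neither time dependence nor self-interaction.

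Section II defines the orbits under study. In Sec. III we find the signs and the size of the residual. The convergence theorems follow in Sec. IV, and Sec. V lists what remains open.

## II. Basic concepts

We use the particle-number-scaled units of Ref. [5], in which the scattering length $a<0$ is the only parameter. All functions are real and spherically symmetric, and $\langle\cdot,\cdot\rangle$ is the product of $L^2(\mathbb R^3)$. With $g=-8\pi a>0$ and $\rho=\bar\psi\psi$, set

$$
W\rho=g\rho+2\int\frac{\rho(\mathbf r')\,d^3r'}{|\mathbf r-\mathbf r'|},\qquad U=W\rho,\qquad J(\rho)=\tfrac12\langle\rho,W\rho\rangle. \tag{1}
$$

Writing the chemical potential as $-\kappa^2$, the GPE in imaginary time $\tau$ is

$$
\dot\psi=(\Delta+U-\kappa^2)\psi,\qquad-\dot{\bar\psi}=(\Delta+U-\kappa^2)\bar\psi,\qquad\langle\bar\psi,\psi\rangle=1. \tag{2}
$$

An orbit of period $\beta$ has the action

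$$
S=\oint\langle\bar\psi,\dot\psi\rangle\,d\tau=\oint\big[2J(\rho)-\langle\nabla\bar\psi,\nabla\psi\rangle-\kappa^2\big]d\tau. \tag{3}
$$

The ansatz of Ref. [5] is

$$
\psi=\sum_{k=1}^ne^{-A_kr^2-\gamma_k},\qquad\bar\psi=\sum_{k=1}^ne^{-\bar A_kr^2-\bar\gamma_k}, \tag{4}
$$

with real, time-dependent parameters. In particular, all amplitudes are positive. Its residuals are

$$
R=(\Delta+U-\kappa^2)\psi-\dot\psi,\qquad\bar R=(\Delta+U-\kappa^2)\bar\psi+\dot{\bar\psi}. \tag{5}
$$

The TDVP requires

$$
\langle e^{-\bar A_lr^2},R\rangle=\langle r^2e^{-\bar A_lr^2},R\rangle=0,\qquad l=1,\dots,n, \tag{6}
$$

and the same with barred and unbarred quantities exchanged. Since $\langle\bar\psi,R\rangle=0$, Eq. (3) remains valid.

**Definition.** A *Gaussian orbit* is a periodic or stationary $C^1$ solution of these equations with $\langle\bar\psi,\psi\rangle=1$, $0<A_1<\dots<A_n$ and $0<\bar A_1<\dots<\bar A_n$. It is *$M$-bounded* if at all times

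$$
\psi(0,\tau)\le M,\qquad\bar\psi(0,\tau)\le M,\qquad 1/M\le\kappa^2\le M .
$$

Distinct widths are needed for the linear systems of Ref. [5] to be nonsingular. No lower bound on their distance is assumed. In Sec. III the positive constants $C,c,\delta$ depend only on $a$ and $M$, and $C,c$ may change from line to line. Time reversal exchanges $\psi$ and $\bar\psi$, so it suffices to study $R$.

Put $s=r^2$. We call $\nu$ the *weight* of the function $\int e^{-As}d\nu(A)$. From now on $\nu$ is the weight of $\psi$ and $\sigma$ that of $U\psi$. Multiplying functions convolves their weights, and

$$
2\int\frac{e^{-A'r'^2}d^3r'}{|\mathbf r-\mathbf r'|}=\frac{2\pi}{A'^{3/2}}\int_0^{A'}e^{-As}\frac{dA}{\sqrt A}. \tag{7}
$$

Hence $\sigma$ is positive, has compact support in $[A_1,\infty)$, and has a nonzero continuous part. The remaining terms of $R$ are combinations of $e^{-A_ks}$ and $se^{-A_ks}$, so

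$$
R(s)=\int e^{-As}d\sigma(A)-\sum_{k=1}^n(p_k+q_ks)e^{-A_ks}. \tag{8}
$$

This is an entire function of $s$. We have no direct bound on $p_k$ and $q_k$, because they contain the velocities of the parameters.

## III. Calculation of the residual

### A. Signs in position space

Write $R(-x)=\sum_kh_kx^k/k!$.

**Lemma 1.** At every time, $\langle e^{-Br^2},R\rangle>0$ for all $B>0$ different from the $\bar A_l$. Moreover, for all $k\ge0$,

$$
h_k\ge0,\qquad(k+\tfrac32)\,h_{k+1}\ge2nA_1h_k. \tag{9}
$$

*Proof.* Define the functional

$$
\mathcal R(f)=\int f\,d\sigma-\sum_k\big[p_kf(A_k)-q_kf'(A_k)\big].
$$

Then $h_k=\mathcal R(A^k)$ and $\langle e^{-Br^2},R\rangle=\pi^{3/2}\mathcal R\big((A+B)^{-3/2}\big)$. By Eq. (6), $\mathcal R$ vanishes on the $2n$-dimensional space $\mathcal T$ spanned by $(A+\bar A_l)^{-3/2}$ and $(A+\bar A_l)^{-5/2}$.

Let $B_1,\dots,B_{2n}$ list each $\bar A_l$ twice, and put

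$$
\Lambda_j=(A+B_j)\partial_A+j+\tfrac12,\qquad\Lambda=\Lambda_{2n}\cdots\Lambda_1 .
$$

Since $\Lambda_j(A+B)^{-j-1/2}=(j+\frac12)(B-B_j)(A+B)^{-j-3/2}$, we obtain

$$
\Lambda(A+B)^{-3/2}=(\tfrac32)_{2n}\prod_{l=1}^n(B-\bar A_l)^2\,(A+B)^{-2n-3/2}, \tag{10}
$$

where $(x)_k$ is the rising factorial. This identity and its derivative in $B$ show that $\mathcal T=\ker\Lambda$.

We claim that

$$
\Lambda f>0\ \text{ on }[A_1,\infty)\quad\Longrightarrow\quad\mathcal R(f)>0. \tag{11}
$$

The argument is that of Pólya's mean value theorem [14]. Each $\Lambda_j$ is a derivative preceded and followed by multiplication with positive functions. By Rolle's theorem it removes at most one zero, counted with multiplicity. Thus a nonzero element of $\mathcal T$ has fewer than $2n$ zeros. We can therefore choose $f_0\in\mathcal T$ such that $F=f-f_0$ has a double zero at every $A_k$.

Because $\Lambda F>0$, the function $F_j=\Lambda_j\cdots\Lambda_1F$ has exactly $2n-j$ zeros in $[A_1,\infty)$. No zero of $F_{j+1}$ lies beyond the last zero of $F_j$. If $F_{j+1}$ is positive beyond that point, then so is $F_j$. Descending from $F_{2n}>0$ shows that $F>0$ beyond $A_n$. The only zeros of $F$ are the double zeros $A_k$, so $F>0$ elsewhere. Hence $\mathcal R(f)=\mathcal R(F)=\int F\,d\sigma>0$, which proves Eq. (11). Adding a small positive constant to $f$ gives the version with non-strict inequalities.

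The first assertion now follows from Eq. (10). For the others, the same calculation gives

$$
\sum_k\frac{(\frac32)_k}{k!}\,z^k\,\Lambda A^k=\Lambda(1-zA)^{-3/2}=(\tfrac32)_{2n}\,\frac{\prod_j(1+zB_j)}{(1-zA)^{2n+3/2}} .
$$

The right side has nonnegative Taylor coefficients in $z$. Its derivative in $z$ dominates $2nA$ times the function itself, coefficient by coefficient. Thus $\Lambda A^k\ge0$ and

$$
\Lambda\big[(k+\tfrac32)A^{k+1}-2nA_1A^k\big]\ge0\qquad\text{for }A\ge A_1 .
$$

Equation (9) follows. ∎

### B. Signs in momentum space

Let $y$ be the squared momentum and $t=1/(4A)$. The Fourier transform of $e^{-Ar^2}$ is $(4\pi t)^{3/2}e^{-ty}$. With $t_k=1/(4A_k)$,

$$
\hat R(y)=\int e^{-ty}d\hat\sigma(t)-\sum_k(\hat p_k+\hat q_ky)e^{-t_ky}. \tag{12}
$$

The measure $\hat\sigma$ is positive and supported in $(0,t_1]$. Note that $t_1$ is the largest $t_k$ and belongs to the broadest Gaussian.

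**Lemma 2.** At every time:

1. all Taylor coefficients of $\hat R(-x)$ at $x=0$ are positive;
2. $e^{t_1y}\hat R(y)$ is decreasing for $y\le0$;
3. $\dot t_1\le1$.

*Proof.* Let $\mathcal D=-\partial_y$ and $P(t)=\prod_k(t-t_k)^2$. Then

$$
P(\mathcal D)\mathcal D^k\hat R=\int t^kP(t)e^{-ty}d\hat\sigma>0\qquad\text{for all real }y .
$$

By Eq. (6) and Plancherel's theorem, $\hat R$ is orthogonal to $e^{-\bar t_ly}$ and $ye^{-\bar t_ly}$ on $(0,\infty)$ with the factor $y^{1/2}$. These $2n$ functions form a Chebyshev system [15], so $\hat R$ has at least $2n$ distinct positive zeros. The same holds for each $\mathcal D^k\hat R$, by Rolle's theorem and the decay at $+\infty$.

Suppose now that a function $f$ has zeros $y_1<\dots<y_m$, and that $Q(\mathcal D)f>0$ on $\mathbb R$ for a monic polynomial $Q$ of degree $m$ with real roots. We show by induction on $m$ that $f>0$ for $y<y_1$. If $x$ is a root of $Q$, then

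$$
(\mathcal D-x)f=-e^{-xy}(e^{xy}f)'
$$

has $m-1$ zeros beyond $y_1$. It is therefore positive for $y\le y_1$, by the induction hypothesis or, for $m=1$, by assumption. So $e^{xy}f$ decreases to zero as $y$ increases to $y_1$.

Taking $f=\mathcal D^k\hat R$ and $Q=P$ proves assertion 1. Taking $k=0$ and $x=t_1$ proves assertion 2. Finally, let $b>0$ be the amplitude of $e^{-t_1y}$ in $\hat\psi$. Equation (5) gives

$$
\hat R(y)=\big[b(\dot t_1-1)y+O(1)\big]e^{-t_1y}\qquad(y\to-\infty).
$$

Since $\hat R>0$ there, $\dot t_1\le1$. ∎

### C. Size of the residual

The two lemmas imply a bound on the weights, which is derived in Appendix A. For every $M$-bounded Gaussian orbit,

$$
\int e^{4\delta(A+t)}\,(d\nu+d\sigma)\le C\qquad\text{at all times}. \tag{13}
$$

Let $I=[\tau_0,\tau_1]$ have length at most one. Integrating the residual over $I$ removes the velocities:

$$
R_I:=\int_IR\,d\tau=\int_I(\Delta+U-\kappa^2)\psi\,d\tau-\psi(\tau_1)+\psi(\tau_0).
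$$

By Eq. (13), $R_I$ is uniformly bounded in each Sobolev space $H^m$. Moreover, both $f=R_I$ and $f=\hat R_I$ satisfy

$$
|f(z)|\le C(1+|z|)\quad(\operatorname{Re}z\ge-2\delta),\qquad|f(z)|\le C(1+z)e^{-\sqrt{\delta z}}\quad(z\ge0). \tag{14}
$$

The second bound uses $Az+\delta t\ge\sqrt{\delta z}$, or the same inequality with $A$ and $t$ exchanged.

Put $T=n^{1/3}$. Let $\tau_*$ be the last time in $I$ with $t_1\ge T+1$, and set $\tau_*=\tau_0$ if there is none. Because $\dot t_1\le1$, this splits $I$ into two intervals, one of which may be empty.

*First interval.* On $I_1=[\tau_0,\tau_*)$ we have $t_1\ge T$. For complex $|z|\le\delta/4$, Lemma 2 gives

$$
|\hat R(z)|\le\hat R(-\delta/4)\le e^{-3\delta T/4}\,\hat R(-\delta). \tag{15}
$$

*Second interval.* On $I_2=(\tau_*,\tau_1]$ we have $A_1\ge\alpha:=1/[4(T+1)]$. By Eq. (9), the sequence $h_k(\frac32)_k/(2n\alpha)^k$ is nondecreasing. The quotient of two power series with nonnegative coefficients is nondecreasing if the quotient of their coefficients is. Hence $R(-x)$ divided by

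$$
\sum_k\frac{(2n\alpha x)^k}{(\frac32)_k\,k!}=\frac{\sinh(2\sqrt{2n\alpha x})}{2\sqrt{2n\alpha x}}
$$

is nondecreasing for $x>0$. For $|z|\le\delta/4$ this yields

$$
|R(z)|\le R(-\delta/4)\le\frac{R(-\delta)}{\cosh\sqrt{2n\alpha\delta}} . \tag{16}
$$

We integrate Eqs. (15) and (16) over their intervals and use Eq. (14) at $z=-\delta$. Both $f=\hat R_{I_1}$ and $f=R_{I_2}$ then obey

$$
|f(z)|\le Ce^{-u}\quad\text{for }|z|\le\delta/4,\qquad u=cn^{1/3}.
$$

It remains to extend this bound to the positive axis. The map $\zeta=z/(z+4\delta)$ sends $\operatorname{Re}z>-2\delta$ onto the unit disk, where $f(z)/(z+4\delta)$ is bounded. Hadamard's three-circle theorem and $\ln(1/\zeta)\ge1-\zeta$ give

$$
|f(z)|\le C(1+z)e^{-cu/(1+z)}\qquad(z\ge0).
$$

Take the geometric mean with the second bound in Eq. (14). Since $u/(1+z)+\sqrt z\ge cu^{1/3}$, we find

$$
|f(z)|\le C\exp(-cu^{1/3}-c\sqrt z).
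$$

This bounds the $L^2$ norms of $R_{I_2}$ and, by Plancherel's theorem, of $R_{I_1}$. Interpolation with the uniform $H^8$ bound gives the central estimate

$$
\sup_{|I|\le1}\Big\|\int_IR\,d\tau\Big\|_{H^4}\le C\exp(-cn^{1/9}). \tag{17}
$$

## IV. Results and discussion

### A. Convergence of the periodic orbits

**Theorem 1.** Fix $a<0$ and $M$. There are $C,c>0$, independent of $n$ and of the period, such that the following holds with

$$
\varepsilon_n=C\exp(-cn^{1/9}).
$$

For every $M$-bounded Gaussian orbit there are periodic fields $\chi,\bar\chi$ which, at all times, lie within $\varepsilon_n$ of $\psi,\bar\psi$ in $H^2$ and satisfy Eq. (2) up to errors of $L^2$ norm at most $\varepsilon_n$. The normalization holds up to $\varepsilon_n$.

*Proof.* Define

$$
(Gf)(\tau)=\int_0^\infty e^{-\theta(\kappa^2-\Delta)}f(\tau-\theta)\,d\theta,\qquad\chi=G(U\psi).
$$

By Eq. (5), $\chi-\psi=GR$. Split the integral into unit intervals and integrate by parts on each. This costs one factor $\kappa^2-\Delta$ and replaces $R$ by integrals $R_I$. The sum converges because $\kappa^2\ge1/M$, so Eq. (17) bounds $\|GR\|_{H^2}$. The field $\bar\chi$ is defined by time reversal.

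By construction, $\dot\chi=(\Delta-\kappa^2)\chi+W(\bar\psi\psi)\psi$. The cubic term is locally Lipschitz from $H^1$ to $L^2$, by the Sobolev and Hardy inequalities. Replacing $\psi,\bar\psi$ in it by $\chi,\bar\chi$ therefore costs $O(\varepsilon_n)$. ∎

**Theorem 2.** Every sequence of $M$-bounded Gaussian orbits with a common period and $n\to\infty$ has a subsequence that converges in $H^2$, uniformly in time, to a positive solution of the exact GPE (2). The chemical potentials and actions converge with it. At each time the limiting fields have positive weights.

*Proof.* By Eq. (13), all values $\psi(\tau)$ lie in one compact subset of $H^2$, and their weights are tight. The fields $\chi$ are uniformly Lipschitz in time with values in $L^2$. Theorem 1 and the Arzelà-Ascoli theorem give a convergent subsequence, along which we may assume that $\kappa$ converges too. The limit satisfies $\psi=G(U\psi)$, the reversed equation for $\bar\psi$, and the normalization. The second form of Eq. (3) is continuous under this convergence. ∎

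Theorem 2 assumes neither existence nor stability of an exact orbit. It shows that a bounded family of variational solutions cannot settle on anything else.

### B. The bounce action

The bounce is approached through symmetric orbits, $\bar\psi(\tau)=\psi(-\tau)$, with growing period. Let $\psi_{\rm g}>0$ be the normalized metastable ground state, with potential $U_{\rm g}$ and chemical potential $-\kappa_{\rm g}^2$. To remove the free scale factor of $\psi$, we use $\phi=\psi/\langle\psi_{\rm g},\psi\rangle$ and $\bar\phi(\tau)=\phi(-\tau)$. Equation (2) becomes

$$
\dot\phi=(\Delta+U[\phi]-\lambda[\phi])\phi,\qquad U[\phi]=\frac{W(\bar\phi\phi)}{\langle\bar\phi,\phi\rangle},\qquad\lambda[\phi]=\langle(\Delta+U[\phi])\psi_{\rm g},\phi\rangle. \tag{18}
$$

A *bounce* is a nonconstant positive solution $\phi_{\rm b}$, continuous in $H^1$, with $\|\phi_{\rm b}-\psi_{\rm g}\|_{H^1}\le Ce^{-\omega|\tau|}$ for some $\omega>0$. Its action is

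$$
S_{\rm b}=\int_{-\infty}^\infty\frac{\langle\bar\phi_{\rm b},\dot\phi_{\rm b}\rangle}{\langle\bar\phi_{\rm b},\phi_{\rm b}\rangle}\,d\tau .
$$

We call the bounce *nondegenerate* under two conditions.

- **(N1)** The ground state is a nondegenerate local minimum. With $L_-=-\Delta+\kappa_{\rm g}^2-U_{\rm g}$, the operator $L_+v=L_-v-2\psi_{\rm g}W(\psi_{\rm g}v)$ is positive definite on radial functions orthogonal to $\psi_{\rm g}$.
- **(N2)** The linearization of Eq. (18) at $\phi_{\rm b}$ has no nonzero radial solution that is orthogonal to $\psi_{\rm g}$ and bounded in $H^1$.

The time-translation mode does not violate (N2), because the reflection symmetry excludes it.

**Theorem 3.** Let $\phi_{\rm b}$ be a nondegenerate bounce and fix $M$. There are $\eta,C>0$ with the following property. If a symmetric $M$-bounded Gaussian orbit of period $\beta\ge1$ satisfies $\|\phi-\phi_{\rm b}\|_{H^1}\le\eta$ for $|\tau|\le\beta/2$, then

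$$
\max_{|\tau|\le\beta/2}\|\phi-\phi_{\rm b}\|_{H^1}+\frac{|S-S_{\rm b}|}{\beta}\le C\big(\varepsilon_n+e^{-\omega\beta/2}\big). \tag{19}
$$

The proof, which combines Theorem 1 with a stability estimate for the exact equation, is in Appendix B. The neighborhood $\eta$ does not shrink with $n$. For $\beta$ proportional to $n^{1/9}$, Eq. (19) gives

$$
|S-S_{\rm b}|\le C\exp(-cn^{1/9}).
$$

The tunneling exponent obtained by the procedure of Ref. [5] thus converges faster than any inverse power of the number of Gaussians.

### C. Sign of the leading error

At a general saddle point, the second-order error of the action can have either sign. Here Lemma 1 fixes it. Consider the total Euclidean action

$$
S_{\rm tot}=S+\beta E=\oint[J(\rho)-\kappa^2]\,d\tau,\qquad E=\langle\nabla\bar\psi,\nabla\psi\rangle-J(\rho).
$$

Compare a Gaussian orbit with an exact orbit $\psi_*,\bar\psi_*$ of the same period whose weights are positive, such as any limit in Theorem 2. Put $V=(U-\kappa^2)-(U_*-\kappa_*^2)$. Pairing Eq. (5) with the exact fields gives

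$$
\oint\langle\bar\psi_*,R\rangle\,d\tau=\oint\langle\bar\psi_*\psi,V\rangle\,d\tau,\qquad\oint\langle\bar R,\psi_*\rangle\,d\tau=\oint\langle\bar\psi\psi_*,V\rangle\,d\tau .
$$

Add these and use $\bar\psi_*\psi+\bar\psi\psi_*=\rho+\rho_*-(\bar\psi-\bar\psi_*)(\psi-\psi_*)$. The result is

$$
2(S_{\rm tot}-S_{\rm tot}^*)=\oint\big[\langle\bar\psi_*,R\rangle+\langle\bar R,\psi_*\rangle\big]d\tau+\oint\langle(\bar\psi-\bar\psi_*)(\psi-\psi_*),V\rangle\,d\tau. \tag{20}
$$

The first integral is nonnegative by Lemma 1, and the second is cubic in the errors. Up to that cubic term, coupled Gaussians overestimate the total action, as they would in a minimization.

## V. Conclusion and outlook

We have proved that the coupled-Gaussian equations for a self-trapped attractive condensate converge to the exact imaginary-time GPE. The result needs no regularization and no control of the overlap matrix. It rests on a simple alternative. If one Gaussian is very broad, the residual is small near the origin of momentum space. If none is, the residual is small near the origin of position space. The bound $\dot t_1\le1$ prevents rapid switching between the two cases.

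The theorems apply to Gaussian orbits whenever they exist. Appendix C constructs stationary ones for every $n$ when $|a|$ is small. We have not proved the existence of nonstationary ones, which Ref. [5] found numerically for $n\le5$. Theorem 3 also assumes an exact nondegenerate bounce.

We do not expect the exponent $1/9$ to be optimal. The constants have not been evaluated, so the estimates give no error bars for small $n$. The prefactor of the decay rate and effects beyond mean-field theory are not treated. Dipolar condensates will need a new idea, since their interaction changes sign.

## Appendix A: Uniform bounds on the weights

We prove Eq. (13), taking $M\ge1$. Since $\rho\le M^2$ has unit mass, $U(0)\le C$.

*Large $A$.* Let $m_k$, $\bar m_k$ and $\sigma_k$ be the $k$th moments of the weights of $\psi$, $\bar\psi$ and $U\psi$. Define

$$
a_k=\max_\tau\max(m_k,\bar m_k)/k!,\qquad d_k=\sum_{i+j+l=k}a_ia_ja_l .
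$$

By Eq. (7), for $j\ge1$ the $j$th moment of the long-range potential is $2\pi/(j+\frac12)$ times the $(j-1)$th moment of the weight of $\rho$. Leibniz's rule then gives, for $k\ge1$,

$$
\sigma_k\le Ck!\,(a_k+d_k+d_{k-1}). \tag{A1}
$$

Differentiating Eq. (5) $k$ times at $s=0$ and using Lemma 1,

$$
0\le h_k=\sigma_k-(4k+6)m_{k+1}-\kappa^2m_k-\dot m_k .
$$

By time reversal we may assume that the maximum defining $a_k$ is attained by $m_k$. At that time $\dot m_k=0$. The inequality $m_k^2\le m_{k-1}m_{k+1}$ yields

$$
4k^2a_k^2\le Ca_{k-1}(a_k+d_k+d_{k-1}).
$$

Suppose that $a_j\le MK^j$ for $j<k$, where $K\ge1$. This holds for $k=1$. Then

$$
d_k\le3M^2a_k+(k+1)^2M^3K^k,\qquad d_{k-1}\le k^2M^3K^{k-1}.
$$

Thus $x=a_k/K^k$ satisfies $x^2\le C(x+1)/K$, with $C$ independent of $k$ and $K$. For large enough $K$ this forces $x\le M$. By induction $a_k\le MK^k$ for all $k$. Together with Eq. (A1), this bounds $\int e^{A/(2K)}(d\nu+d\sigma)$.

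*Small $A$.* Let $b^2=1/(4M)$ and $w(r)=\sinh(br)/(br)$. Then $\Delta w=b^2w$, and $\langle w,R\rangle=\hat R(-b^2)>0$ by Lemma 2. Hence $Y=\langle w,\psi\rangle$ obeys

$$
\dot Y\le\langle w,U\psi\rangle-3b^2Y .
$$

The density decreases with $r$ and has unit mass, so $U\le3g/(4\pi r^3)+2/r$. Outside a fixed ball $U\le b^2$, and inside it $U\psi\le C$. Therefore $\dot Y\le C-2b^2Y$. At the maximum of $Y$ this gives $Y\le C$.

Since $Y=\int(4\pi t)^{3/2}e^{b^2t}d\nu$ and $\nu$ has mass at most $M$, we obtain $\int e^{b^2t}d\nu\le C$. Convolution with the weight of $U$ only increases $A$, so the same bound holds for $\sigma$. The Cauchy-Schwarz inequality combines the two parts into Eq. (13).

## Appendix B: Proof of Theorem 3

Let $\epsilon=\varepsilon_n+e^{-\omega\beta/2}$. By Eq. (13) and the normalization, $\psi(0)\ge1/\|\bar\psi\|_{L^1}\ge c$ and $\nabla\psi$ is bounded. Hence $\langle\psi_{\rm g},\psi\rangle\ge c$. We may assume that $\epsilon$ is small, since otherwise Eq. (19) holds by enlarging $C$.

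We replace $\phi$ by $\chi/\langle\psi_{\rm g},\chi\rangle$. By Theorem 1 this changes $\phi$ by $O(\varepsilon_n)$, and the new field solves Eq. (18) up to $O(\varepsilon_n)$ in $L^2$. Let $\phi^\beta$ be the $\beta$-periodic field that equals $\phi_{\rm b}$ for $|\tau|\le\beta/2-1$ and is smoothly joined to $\psi_{\rm g}$ near $\pm\beta/2$. It solves Eq. (18) up to $O(e^{-\omega\beta/2})$.

We claim that $\xi:=\max_\tau\|\phi-\phi^\beta\|_{H^1}\le C\epsilon$ if $\eta$ is small. Otherwise there is a sequence with $\eta\to0$ and $\xi/\epsilon\to\infty$. Since $\xi\le\eta+C\epsilon$, it follows that $\xi\to0$ and $\beta\to\infty$. The function $v=(\phi-\phi^\beta)/\xi$ is orthogonal to $\psi_{\rm g}$ and satisfies

$$
\dot v=(\Delta-\lambda[\phi^\beta])v+K(\tau)\big(v(\tau),v(-\tau)\big)+o(1), \tag{B1}
$$

with an error that is uniformly small in $L^2$. Here $K(\tau)$ collects the remaining terms of the linearization. Each of them has finite rank or involves multiplication by a decaying function. So $K(\tau)$ is compact from $H^1\times H^1$ to $L^2$, and these operators range over a set that is precompact in norm.

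Away from the bounce, $\lambda[\phi^\beta]$ tends exponentially to $\kappa_{\rm g}^2$. Consequently

$$
\int_{\tau-\theta}^\tau\lambda[\phi^\beta]\,d\tau'\ge\tfrac12\kappa_{\rm g}^2\theta-C .
$$

Also $\|e^{\theta\Delta}\|_{L^2\to H^1}\le C(1+\theta^{-1/2})$. Duhamel's formula for Eq. (B1) therefore shows that any sequence of time translates of $v$ has a subsequence converging in $H^1$, locally uniformly in time.

Choose $\tau_j\in[-\beta/2,\beta/2]$ with $\|v(\tau_j)\|_{H^1}=1$. If the $\tau_j$ remain bounded, the limit of $v$ contradicts (N2).

If $|\tau_j|\to\infty$, then $v(\tau_j+\tau)$ and $v(-\tau_j-\tau)$ converge to a nonzero bounded solution of the linearization at $\psi_{\rm g}$. Their half sum $p$ and half difference $q$ obey $\dot p=-L_-q$ and $\dot q=-L_+p$, projected orthogonally to $\psi_{\rm g}$. The operator $L_-$ is positive definite on this subspace, because $\psi_{\rm g}$ is its ground state. With (N1),

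$$
\frac d{d\tau}\langle p,q\rangle=-\langle p,L_+p\rangle-\langle q,L_-q\rangle\le-c\big(\|p\|^2+\|q\|^2\big).
$$

Thus $\|p\|^2+\|q\|^2$ is integrable, and the monotone function $\langle p,q\rangle$ tends to zero at both ends. This forces $p=q=0$, a contradiction. The claim follows.

For the action, Theorem 1 and Eq. (3) give

$$
S=\oint\frac{\langle\bar\chi,\dot\chi\rangle}{\langle\bar\chi,\chi\rangle}\,d\tau+O(\beta\varepsilon_n).
$$

Replacing $\chi$ by $\phi$ changes the integrand by a total derivative. By Eq. (18), the new integrand equals

$$
2J\Big(\frac{\bar\phi\phi}{\langle\bar\phi,\phi\rangle}\Big)-\frac{\langle\nabla\bar\phi,\nabla\phi\rangle}{\langle\bar\phi,\phi\rangle}-\lambda[\phi]+O(\varepsilon_n).
$$

Apart from the error term, this is locally Lipschitz in $(\phi,\bar\phi)\in H^1\times H^1$ and vanishes at $\psi_{\rm g}$. Comparing with $\phi_{\rm b}$ costs $C\beta\epsilon$ on the period and $Ce^{-\omega\beta/2}$ outside it. This proves Eq. (19). ∎

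## Appendix C: Stationary Gaussian orbits for every n

For $\|\psi\|\le1$, the energy $E=\|\nabla\psi\|^2-J(\psi^2)$ satisfies

$$
E\ge\|\nabla\psi\|^2-C\|\nabla\psi\|-Cg\|\nabla\psi\|^3 .
$$

Choose $K$ large and then $g$ small, so that $E>0$ whenever $\|\nabla\psi\|=K$. Minimize $E$ over sums of at most $n$ Gaussians with positive amplitudes, subject to $\|\psi\|\le1$ and $\|\nabla\psi\|\le K$. The infimum is negative already for $n=1$.

All cross terms in the $H^1$ norm are positive, so each term of a minimizing sequence is bounded. Terms with $A\to0$ or $A\to\infty$ tend weakly to zero, and $J(\psi^2)$ is weakly continuous on radial $H^1$. Hence a minimizer exists, and it has $\|\nabla\psi\|<K$. It also has unit norm, since increasing the amplitude lowers a negative energy.

The minimizer solves Eq. (6) for its distinct widths, with $\bar\psi=\psi$ and $\kappa^2=J-E$. This value lies in a fixed positive range. If there were fewer than $n$ widths, adding a small multiple of a new Gaussian and normalizing would lower $E$ at the rate $2\langle e^{-Br^2},R\rangle>0$, by Lemma 1. So there are exactly $n$. Lemma 1 also gives $(GR)(0)\ge0$, and hence

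$$
\psi(0)\le G(U\psi)(0)\le C\|U\psi\|\le C .
$$

These orbits are therefore $M$-bounded with one $M$ for all $n$.
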